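\documentclass{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\epf}{\par\rightline{$\Box$}\medskip}
\newcommand{\ssi}{\equiv_{ssi}}
\newcommand{\A}{{\cal A}}
\newcommand{\Crv}{{\cal C}_X}

\title{Strongly equivalent curves in surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Let $S$ be a closed orientable surface of genus at least two. By work of Horowitz \cite{Ho} and Randol \cite{Ran}, two different closed curves on $S$ can have equal lengths in all hyperbolic structures at once. Their examples come from trace identities, and Basmajian asked for an explanation that can be seen on the surface.

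\begin{problem} \label{basmajian} (see \cite{Le})
Describe in topological terms when two closed curves have equal lengths in every hyperbolic structure on $S$.
\end{problem}

Leininger \cite{Le} approached this problem through geometric intersection numbers, using the following relations.

\begin{definition}
Two free homotopy classes of closed curves $\gamma,\gamma'$ on $S$ are
\begin{itemize}
\item {\em hyperbolically equivalent}, $\gamma\equiv_h\gamma'$, if their lengths agree in each hyperbolic structure;
\item {\em simple intersection equivalent}, $\gamma\equiv_{si}\gamma'$, if $i(\alpha,\gamma)=i(\alpha,\gamma')$ whenever $\alpha$ is an essential simple closed curve;
\item {\em strongly simple intersection equivalent}, $\gamma\ssi\gamma'$, if $f(\gamma)\equiv_{si}f(\gamma')$ whenever $f$ is a continuous map from $S$ to an orientable surface.
\end{itemize}
We call the classes of $\ssi$ {\em strong classes}.
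\end{definition}

He proved that
$$\gamma\equiv_h\gamma'\ \Rightarrow\ \gamma\ssi\gamma'\ \Rightarrow\ \gamma\equiv_{si}\gamma',$$
and that the last relation means equality of lengths in all the flat metrics defined by quadratic differentials. He also showed that $\equiv_{si}$ does not imply $\equiv_h$. The relation $\ssi$ was his candidate for a solution of Problem \ref{basmajian}, and he ended with two questions about it.

\begin{question} \label{questions} (\cite[Section 7]{Le})
Does $\gamma\ssi\gamma'$ imply $\gamma\equiv_h\gamma'$? Can one decide algorithmically whether $\gamma\ssi\gamma'$?
\end{question}

We answer both. The answer to the first is no, and the implication fails for almost every curve. Fix a hyperbolic structure $X$ on $S$, and let $\Crv(L)$ be the set of unoriented primitive closed geodesics of length at most $L$. It has about $e^L/2L$ elements. Our main theorem says that nearly all of them are concentrated in subexponentially many strong classes.

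\begin{theorem} \label{main}
There is a constant $\kappa<1$ such that, for all sufficiently large $L$, the following hold after removing a proportion at most $e^{-\sqrt L}$ of the curves from $\Crv(L)$.

\noindent
1. The remaining curves lie in at most $\exp(L^{\kappa})$ strong classes.

\noindent
2. The strong class of each remaining curve contains at least $\exp(L-L^{\kappa})$ curves of $\Crv(L)$. These have at least $e^{L/5}$ different lengths in $X$, so they lie in at least $e^{L/5}$ hyperbolic classes.
\end{theorem}

A typical curve of length $L$ takes an amount of information proportional to $L$ to specify. Its intersection numbers with all simple curves, after all maps to all orientable surfaces, retain only $O(L^\kappa)$ of it. By Leininger's theorem, a typical curve also has $\exp(L-L^\kappa)$ companions whose lengths equal its own in every metric defined by a quadratic differential.

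The answer to the second question is yes. Let $F$ be the free group of rank two, and let $\|x\|$ be the length of the cyclic reduction of $x\in F$.

\begin{theorem} \label{second}
We have $\gamma\ssi\gamma'$ if and only if $\|\phi(\gamma)\|=\|\phi(\gamma')\|$ for every homomorphism $\phi:\pi_1(S)\to F$. There is an algorithm which decides this, given words representing $\gamma$ and $\gamma'$.
\end{theorem}

The closest earlier work is that of Kapovich, Levitt, Schupp and Shpilrain \cite{KLSS}. They studied pairs of elements of a free group having equal translation lengths in all free simplicial actions on trees, and found such pairs with different traces. Given the first assertion of Theorem \ref{second}, their examples already yield individual counterexamples to the first question (Example \ref{example}). Lee \cite{Lee} gave an algorithm for their relation in rank two, and Bankovic \cite{Ban} constructed families of curves of equal length in the metrics defined by $q$-differentials.

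For automorphisms of a free group, Whitehead's lemma supplies fixed words that obstruct cancellation; see \cite{GK} for such blocking words. The difficulty in Theorem \ref{main} is that the homomorphisms have kernels. A fixed subword $u$ can then be cancelled completely, by following it with an element of the kernel and then $u^{-1}$. We show that in a typical curve no long cancellation occurs at most positions, for all homomorphisms simultaneously.

We do not solve Problem \ref{basmajian}. Our results rule out the proposed solution, and show how far it is from the truth.

The paper is organized as follows. Section \ref{background} collects notation and standard facts. Theorem \ref{second} is proved in Section \ref{graphs}. Section \ref{escaping} contains a counting estimate which is uniform over all homomorphisms to $F$ with non-abelian image. In Section \ref{cancellation} we deduce from it that long cancellations are rare. In Section \ref{pieces} we cut curves into pieces whose order does not affect the strong class, and prove Theorem \ref{main}. Section \ref{theend} describes an invariant that does detect hyperbolic equivalence, and lists two questions.

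\section{Background} \label{background}

\subsection{Curves and lattice points}

We identify $\Gamma=\pi_1(S)$ with the deck group of ${\mathbb H}^2\to X$, and use one symbol for a curve and for an element of $\Gamma$ representing it. Intersection numbers are counted with multiplicity. Thus $i(\alpha,\gamma)$ is the number of lifts of $\alpha$ crossed by a fundamental segment of the axis of $\gamma$, and is $0$ if $\gamma$ is trivial.

Fix $o\in{\mathbb H}^2$ and the Dirichlet domain $P$ about $o$. Let $r_0$ be its diameter. Set
$$B(R)=\{g\in\Gamma : d(o,go)\le R\},$$
and choose $C_0\ge1$ with $|B(R)|\le C_0e^R$ for all $R\geq 0$.

Suppose that a geodesic segment runs from $P$ to $gP$ and is divided into $m$ consecutive arcs. Choosing a translate of $P$ containing each division point, we get a factorization
\begin{equation} \label{subdivide}
g=u_1\cdots u_m,\qquad u_{a+1}\cdots u_b\in B(t_{ab}+2r_0),
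\end{equation}
where $t_{ab}$ is the total length of the arcs numbered $a+1,\dots,b$. In particular $\Sigma=B(1+2r_0)$ is a symmetric generating set containing $1$, and each element of $B(R)$ is a product of at most $R+1$ elements of $\Sigma$.

The prime geodesic theorem says that $2|\Crv(L)|$ equals a finite sum of logarithmic integrals ${\rm li}(e^{sL})$, with leading term ${\rm li}(e^L)$, up to an error $O(e^{3L/4})$; see \cite[Chapter 9]{Bus}. Since the main terms are continuous in $L$, this gives the following.

\begin{theorem} \label{pgt} (Huber, Selberg)
We have $|\Crv(L)|\sim e^L/2L$, and any one length is shared by $O(e^{3L/4})$ curves of $\Crv(L)$.
\end{theorem}

\subsection{Words and trees} \label{trees}

We regard the elements of $F$ both as reduced words and as the vertices of the Cayley tree. The length of a word $x$ is $|x|$, and $d(x,y)=|x^{-1}y|$. Subwords are always made of consecutive letters. A nontrivial $u\in F$ translates along its axis by $\|u\|=|u^2|-|u|$. For nontrivial $u,v$ we have (see \cite{CM})
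\begin{itemize}
\item $\|uv\|=\|u\|+\|v\|+2\delta$ if the axes are disjoint, at distance $\delta$;
\item $\|uv\|=\|u\|+\|v\|$ if the axes meet in a vertex, or overlap with the same direction;
\item $\|uv\|=\|u\|+\|v\|-2\delta$ if they overlap with opposite directions in a segment of length $\delta<\min(\|u\|,\|v\|)$.
\end{itemize}
The axes of non-commuting elements have bounded intersection. If $\|u\|=\|v\|$ and the axes share a segment of length $\|u\|$, then $u=v^{\pm1}$, because $F$ acts freely.

A word $q_1q_2\cdots q_m$ has {\em period} $p$ if $q_i=q_{i+p}$ whenever both letters exist. By the theorem of Fine and Wilf \cite{FW}, a word of length at least $p+p'$ with periods $p$ and $p'$ has period $\gcd(p,p')$.

\section{Maps to surfaces and maps to graphs} \label{graphs}

\subsection{Reduction to a free group}

\begin{proposition} \label{reduction}
We have $\gamma\ssi\gamma'$ if and only if $\|\phi(\gamma)\|=\|\phi(\gamma')\|$ for all $\phi:\Gamma\to F$.
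\end{proposition}

\pf Realize $F$ as the fundamental group of a one-holed torus $Y$, with disjoint arcs dual to the two generators. In the double of $Y$ these arcs become simple closed curves $\alpha_1,\alpha_2$. The folding map from the double to $Y$ shows that $\|x\|=i(\alpha_1,x)+i(\alpha_2,x)$ for $x\in F$. Every $\phi$ is induced by a map $S\to Y$, so $\gamma\ssi\gamma'$ implies $\|\phi(\gamma)\|=\|\phi(\gamma')\|$.

For the converse, let $f:S\to S'$ be a map to an orientable surface and let $\alpha\subset S'$ be an essential simple closed curve. We may assume that $S'$ is closed, by doubling a compact incompressible subsurface containing $f(S)$ and $\alpha$. If $S'$ is a torus, then $i(\alpha,f(\cdot))$ is the absolute value of a homomorphism $\Gamma\to{\mathbb Z}\subset F$, and we are done. So let $S'$ be hyperbolic. We use the twisting argument of Baumslag \cite{Bau}.

Let $\tau$ be the automorphism of $\pi_1(S')$ induced by the Dehn twist in $\alpha$, and let $z$ represent $\alpha$. Let $x$ be one of $f(\gamma),f(\gamma')$, and put $m=i(\alpha,x)$. If $m=0$, then $\tau^n(x)$ is conjugate to $x$. Otherwise, up to conjugacy,
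$$\tau^n(x)=z_1^n\cdots z_m^n\,x,$$
where $z_1,\dots,z_m$ are conjugates of $z^{\pm1}$ stabilizing the successive lifts of $\alpha$ crossed by the axis of $x$. Put $z_{m+1}=xz_1x^{-1}$. Successive lifts are distinct, so $z_i$ and $z_{i+1}$ do not commute.

Surface groups are fully residually free \cite{Bau}. Hence there is $\rho:\pi_1(S')\to F$ which kills neither $z$ nor any of the commutators $[z_i,z_{i+1}]$ arising from the two curves. Let $w$ be the cyclic reduction of $\rho(z)$. For $m>0$, the element $\rho\tau^n(x)$ is conjugate to
$$w^{\pm n}d_1w^{\pm n}d_2\cdots w^{\pm n}d_m,$$
where the $d_i$ are independent of $n$ and do not commute with $w$. The axes of $w$ and $d_iwd_i^{-1}$ have bounded intersection, so the cancellation at each $d_i$ is bounded independently of $n$. In all cases we get
$$\|\rho\tau^n(x)\|=n\,|w|\,i(\alpha,x)+O(1).$$
Apply the hypothesis to $\phi=\rho\tau^nf_*$ and let $n\to\infty$. This gives $i(\alpha,f(\gamma))=i(\alpha,f(\gamma'))$.
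\epf

The following pair belongs to a family found in \cite{KLSS}. It is not needed later.

\begin{example} \label{example} \rm
Choose $x,y\in\Gamma$ which map to a basis under an epimorphism $\Gamma\to F$, and let
$$\gamma=x^3yxy^{-1},\qquad\gamma'=x^2yx^2y^{-1}.$$
Given $\phi$ with $\phi(x)\ne1$, the elements $u=\phi(x)$ and $v=\phi(yxy^{-1})$ have equal translation lengths. Also $v\ne u^{-1}$, since no nontrivial element of $F$ is conjugate to its inverse. By Section \ref{trees}, $\|u^pv^q\|$ depends only on $p+q$ for $p,q\ge1$. Therefore $\gamma\ssi\gamma'$. However, the representation of $\Gamma$ through $F$ with
$$x\mapsto\begin{pmatrix}2&0\\0&1/2\end{pmatrix},\qquad y\mapsto\begin{pmatrix}2&1\\1&1\end{pmatrix}$$
gives them traces $223/8$ and $241/8$. By \cite{Le}, hyperbolically equivalent curves have equal squared traces in every representation to $SL_2({\mathbb C})$. So $\gamma\not\equiv_h\gamma'$.
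\end{example}

\subsection{The algorithm}

We use the following description of solution sets.

\begin{theorem} \label{cde} (Ciobanu, Diekert, Elder \cite{CDE})
Given a finite system of equations over $F$ in $m$ unknowns, one can compute a finite alphabet $E$ containing the generators of $F$ and their inverses, letters $e_1,\dots,e_m\in E$, and a finite automaton whose edges are labelled by endomorphisms of the free monoid $E^*$, with the following property. The solutions, written as tuples of reduced words, are exactly the tuples $(h(e_1),\dots,h(e_m))$, where $h=h_1\circ\cdots\circ h_t$ is the composition of the labels along an accepting path.
\end{theorem}

\noindent
{\bf Proof of Theorem \ref{second}. } The first assertion is Proposition \ref{reduction}. Let $r$ be the surface relator. Consider the system
$$r({\bf x})=1,\quad y=\gamma({\bf x}),\quad z=y^2,\quad y'=\gamma'({\bf x}),\quad z'=(y')^2$$
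over $F$, where ${\bf x}$ has one unknown for each generator of $\Gamma$. Then $\gamma\ssi\gamma'$ if and only if $|z|-|y|-|z'|+|y'|=0$ for every solution.

Apply Theorem \ref{cde}. An endomorphism $h$ of $E^*$ induces a linear map $h_*$ of ${\mathbb Q}^E$, and the length of $h(e)$ is the sum $\sigma(h_*e)$ of the coordinates of $h_*e$. With $v=e_z-e_y-e_{z'}+e_{y'}$, we must decide whether $\sigma(h_*v)=0$ for all accepted $h$.

This is the usual zero test for weighted automata \cite{Sch}. For a state $q$, let $V_q$ be the span of the vectors $h_*v$ over all paths from $q$ to a final state. These subspaces form the smallest family such that $v\in V_q$ for final $q$, and $h_*V_{q'}\subset V_q$ for each edge from $q$ to $q'$ labelled $h$. They can be computed by repeatedly adding vectors to enforce these two conditions, and the process stops because the dimensions are bounded. It remains to check whether $\sigma$ vanishes on $V_q$ for the initial states $q$.
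\epf

\section{Escaping from a vertex} \label{escaping}

The estimates of this section must hold for all homomorphisms at once, so we begin by choosing a scale and a base point for each one. For $\phi:\Gamma\to F$ put
$$D=D(\phi)=\max\{\|\phi(st)\| : s,t\in\Sigma\}.$$
Call $\phi$ {\em normalized} if its image is non-abelian and $|\phi(s)|\le D$ for all $s\in\Sigma$. In that case $D\ge1$, and
\begin{equation} \label{lipschitz}
|\phi(g)|\le(R+1)D\qquad\mbox{for } g\in B(R).
\end{equation}

\begin{lemma} \label{normalize}
Every $\phi$ with non-abelian image is conjugate to a normalized homomorphism.
\end{lemma}

\pf For $s\in\Sigma$ with $\phi(s)\ne1$, the vertices moved at most $D$ by $\phi(s)$ are those within distance $\lfloor(D-\|\phi(s)\|)/2\rfloor$ of its axis. They span a subtree. If the subtrees for $s$ and $t$ were disjoint, the distance $\delta$ between the two axes would satisfy $2\delta\ge2D-\|\phi(s)\|-\|\phi(t)\|$. Then $\|\phi(st)\|\ge2D$, which is false. Finitely many subtrees that meet pairwise have a common vertex, and we conjugate this vertex to $1$.
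\epf

\begin{proposition} \label{escape}
There are $C_1$ and $c\in(0,1/2)$, depending only on $X$ and $o$, such that
$$\sum_{g\in B(R)}e^{-d(z,\phi(g))/D}\le C_1e^{(1-c)R}$$
for every normalized $\phi$, every $z\in F$ and every $R\ge0$.
\end{proposition}

\pf The summand is a matrix coefficient of a unitary representation. We show that this representation has a uniform spectral gap, and pass to lattice points by the method of Brooks \cite{Bro} and Sunada \cite{Sun}.

\medskip
\noindent
{\bf Step 1. A free subgroup.} Choose $s\in\Sigma^2$ with $\|\phi(s)\|=D$. As the image of $\phi$ is non-abelian, there is $t\in\Sigma$ such that $\phi(t)$ does not commute with $\phi(s)$. Maximal cyclic subgroups of $F$ are malnormal, so $u=\phi(s)$ and $v=\phi(tst^{-1})$ do not commute. Their axes therefore overlap in length less than $D$.

Let $x$ be a vertex on the axis of $u$ closest to the axis of $v$, and put $a=u^4$, $b=v^4$. For $p,q\ne0$, the segments $[x,a^px]$ and $[x,b^qx]$ have lengths at least $4|p|D$ and $4|q|D$, and they overlap in length less than $D$. It follows that a reduced word $h$ of length $m$ in $a^{\pm1},b^{\pm1}$ satisfies $d(x,hx)\ge2mD$. So $a,b$ freely generate a free group $G$. Since $3<e^2$, for each $y\in F$ we have
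\begin{equation} \label{summable}
\sum_{h\in G}e^{-d(y,hy)/D}<\infty.
\end{equation}

\noindent
{\bf Step 2. A spectral gap.} The kernel $e^{-d(x,y)/D}$ on $F$ is positive definite \cite{Haa}. Thus there is a Hilbert space $H$, topologically spanned by unit vectors $\xi_y$ for $y\in F$, with $\langle\xi_x,\xi_y\rangle=e^{-d(x,y)/D}$. The formula $\pi(g)\xi_y=\xi_{\phi(g)y}$ defines a unitary representation of $\Gamma$ on $H$.

Let $Q$ be the average of the four operators $\pi(s^{\pm4})$ and $\pi(ts^{\pm4}t^{-1})$. The simple random walk on $G$ is at any given element at time $m$ with probability at most $(\sqrt3/2)^m$ \cite{Kes}. By (\ref{summable}), $\langle Q^{2m}\xi_y,\xi_y\rangle=O((\sqrt3/2)^{2m})$ for each fixed $y$. As $Q$ is self-adjoint and the $\xi_y$ span $H$, its norm is at most $\sqrt3/2$. The four group elements have length at most $10$ with respect to $\Sigma$, and hence
\begin{equation} \label{gap}
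\max_{\sigma\in\Sigma}\|\pi(\sigma)\xi-\xi\|\ge\frac{\|\xi\|}{100}\qquad\mbox{for all }\xi\in H.
\end{equation}

\noindent
{\bf Step 3. Lattice points.} Let ${\cal H}$ be the space of maps $\Phi:{\mathbb H}^2\to H$ which satisfy $\Phi(gp)=\pi(g)\Phi(p)$ and are square integrable on $P$. Fix a disc containing $\sigma P$ for all $\sigma\in\Sigma$. For smooth $\Phi\in{\cal H}$, let $\xi$ be its mean on this disc. The Poincar\'e inequality bounds the $L^2$ norm of $\Phi-\xi$ on the disc by a constant times $\|\nabla\Phi\|$. Comparing the integrals over $P$ and $\sigma P$, we obtain the same kind of bound for $\|\pi(\sigma)\xi-\xi\|$. By (\ref{gap}) we obtain it for $\|\xi\|$, and so for $\|\Phi\|$. Thus the Laplacian $\Delta$ on ${\cal H}$ is bounded below by a positive constant independent of $\phi$. Choose $c\in(0,1/2)$ with $c(1-c)$ at most this constant.

Let $A_R\Phi(p)$ be the integral of $\Phi$ over the disc of radius $R$ about $p$. The space ${\cal H}$ consists of the rotation invariant vectors in the representation of $PSL_2({\mathbb R})$ induced from $\pi$. Therefore $A_R=h_R(\Delta)$, where $h_R(\lambda)$ is the integral over a disc of radius $R$ of the spherical function $\omega_\lambda$ with eigenvalue $\lambda$. For $\lambda\ge c(1-c)$ one has $|\omega_\lambda(r)|\le\omega_{c(1-c)}(r)=O(e^{-cr})$; see \cite{Hel}. So $\|A_R\|=O(e^{(1-c)R})$, uniformly in $\phi$.

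For $y\in F$, let $\Phi_y\in{\cal H}$ take the value $\pi(g)\xi_y$ on $gP$. Then $\|\Phi_y\|^2={\rm area}(P)$. All the inner products $\langle\xi_x,\xi_y\rangle$ are positive, so
$${\rm area}(P)^2\sum_{g\in B(R)}e^{-d(z,\phi(g))/D}\le\langle A_{R+2r_0}\Phi_1,\Phi_z\rangle\le{\rm area}(P)\,\|A_{R+2r_0}\|.$$
This proves the proposition.
\epf

\begin{corollary} \label{tails}
There is $C_2$ such that the following hold for all normalized $\phi$, all $R\ge0$ and all $r\ge1$.

\noindent
1. At most $C_1e^{r+(1-c)R}$ elements $g\in B(R)$ have $|\phi(g)|\le rD$.

\noindent
2. If $|z|\ge rD$, then the word $\phi(g)$ begins with $z$ for at most $C_2e^{R-cr}$ elements $g\in B(R)$.
\end{corollary}

\pf The first statement is immediate from Proposition \ref{escape}. For the second, divide $[o,go]$ at the integer times. By (\ref{subdivide}), $g=s_1\cdots s_m$ with $s_i\in\Sigma$ and $m\le R+1$, and the prefix $g_i=s_1\cdots s_i$ satisfies
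$$g_i\in B(i+2r_0),\qquad g_i^{-1}g\in B(R+1-i+2r_0).$$
If $\phi(g)$ begins with $z$, then $z$ lies on one of the segments $[\phi(g_{i-1}),\phi(g_i)]$. For this $i$ we have $d(z,\phi(g_i))\le D$ and $i\ge|z|/D\ge r$. Given $i$, there are $O(e^{(1-c)i})$ choices for $g_i$ by Proposition \ref{escape}, and $O(e^{R-i})$ choices for $g_i^{-1}g$. Now sum over $i\ge r$.
\epf

\section{Cancellation} \label{cancellation}

\subsection{Copying subwords}

A word that cancels completely against other words is assembled from subwords of their inverses. The next lemma shows that few elements can be assembled in this way. Note that $D$ is unbounded, so one cannot simply count the subwords of a given word.

Say that $g$ is {\em copied from $h_1,\dots,h_7$ under $\phi$} if the reduced word $\phi(g)$ is a concatenation of at most seven subwords of the words $\phi(h_1),\dots,\phi(h_7)$.

\begin{lemma} \label{copy}
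Let $\eta>0$. For all sufficiently large $R$, all normalized $\phi$ and all $h_1,\dots,h_7\in B(R)$, at most $\eta e^R$ elements of $B(R)$ are copied from $h_1,\dots,h_7$ under $\phi$.
\end{lemma}

\pf Put $j=R/21+2r_0$. By (\ref{subdivide}), each $g\in B(R)$ is a product $u_1\cdots u_{21}$ with $u_i\in B(j)$. It suffices to show that the number of such tuples whose product is copied is $o(e^{21j})$ as $j\to\infty$. All estimates will be uniform in $\phi$ and the $h_i$.

Write $w_i=\phi(u_i)$ and $\Lambda=\lceil cj/20\rceil D$. Corollary \ref{tails} shows that only $o(e^j)$ elements $u\in B(j)$ have $|\phi(u)|<8\Lambda$. It also shows that
\begin{equation} \label{prefix}
\#\{u\in B(j):\phi(u)\mbox{ begins with }z\}=o(e^j)\qquad\mbox{whenever }|z|=\Lambda.
\end{equation}
After discarding $o(e^{21j})$ tuples, we may therefore assume that $|w_i|\ge8\Lambda$ for all $i$, and that fewer than $\Lambda$ letters of each factor cancel in each product $w_iw_{i+1}$.

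Let $W[i,i']$ be the reduced word $w_i\cdots w_{i'}$ with $\Lambda$ letters deleted from each end. The seven words $W[1,3],W[4,6],\dots,W[19,21]$ occupy disjoint positions in $\phi(g)$. If $g$ is copied, there are at most six joints between the copied subwords. So one of these seven words is a subword of one of the $\phi(h_i)$. There are $49$ cases, which are all alike, and we assume that $W[1,3]$ is a subword of $J=\phi(h_1)$. By (\ref{lipschitz}), $|J|=O(\Lambda)$.

We will use the following observation twice. Let $\Omega$ be a finite or infinite reduced word, viewed as a vertex or an end of the tree.

\begin{itemize}
\item[$(*)$] If the reduced word $w_1\cdots w_i$ with its last $\Lambda$ letters deleted is a prefix of $\Omega$, then $w_i$ begins with the first $\Lambda$ letters of the geodesic from $w_1\cdots w_{i-1}$ to $\Omega$.
\end{itemize}
Indeed, the segment from $w_1\cdots w_{i-1}$ to $w_1\cdots w_i$ backtracks for fewer than $\Lambda$ steps and then heads toward $\Omega$ until at most $\Lambda$ steps remain.

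Suppose first that $W[1,2]$ has a period $p\le\Lambda$. Its prefix $W[1,1]$ has length at least $6\Lambda$. By the theorem of Fine and Wilf, the least period $p_0$ of $W[1,1]$ divides $p$, and so $W[1,2]$ has period $p_0$. Let $\Omega$ consist of the first $\Lambda$ letters of $w_1$, followed by the infinite continuation of $W[1,1]$ with period $p_0$. It depends only on $u_1$, and $(*)$ applies with $i=2$. By (\ref{prefix}), there are $o(e^j)$ possibilities for $u_2$ once $u_1$ is given.

Suppose now that $W[1,2]$ has no period $p\le\Lambda$, and fix $u_1,u_2$. Any two occurrences of $W[1,2]$ in $J$ start more than $\Lambda$ letters apart, so there are $O(1)$ of them. For each occurrence, let $\Omega$ consist of the first $\Lambda$ letters of $w_1$, followed by the suffix of $J$ which starts at that occurrence. Since $W[1,2]$ is a prefix of $W[1,3]$, observation $(*)$ applies with $i=3$ to one of these words $\Omega$. By (\ref{prefix}), there are $o(e^j)$ possibilities for $u_3$.

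Each of the other entries of the tuple has at most $C_0e^j$ possible values. So the total is $o(e^{21j})$ in both cases.
\epf

\subsection{Loops}

For $k>0$ we regard the finite set $\A=B(k+2r_0)$ as an alphabet. To avoid confusion with words in $F$, we call a finite sequence in $\A$ a {\em string}. A string $(g_1,\dots,g_n)$ and a homomorphism $\phi$ determine vertices and segments
$$x_i=\phi(g_1\cdots g_i),\qquad\sigma_i=[x_{i-1},x_i]$$
in the tree, with $x_0=1$.

\begin{definition}
The string is a {\em loop} if $\sigma_1\cap\sigma_n\ne\emptyset$ for some normalized $\phi$.
\end{definition}

There are infinitely many $\phi$ in this definition. However, the copying relation on $\A$ can take only finitely many forms. This allows a count of cancellation diagrams of the kind used for random groups (see \cite{Ol}).

\begin{proposition} \label{loops}
For every $\theta>0$ there are $k\ge1$ and an integer $K$ such that, for all $n\ge K$, at most $(\theta e^k)^n$ strings of length $n$ are loops.
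\end{proposition}

\pf Choose $\eta<1$ with $32C_0e^{2r_0}\eta^{1/7}\le\theta/2$. Take $k$ so large that Lemma \ref{copy} holds with $R=k+2r_0$. Define the {\em type} of a normalized $\phi$ to be the set of $(g,h_1,\dots,h_7)\in\A^8$ such that $g$ is copied from $h_1,\dots,h_7$ under $\phi$. There are at most $2^{|\A|^8}$ types. Put $K=\max(42,|\A|^8)$.

Let $(g_1,\dots,g_n)$ be a loop for $\phi$, with $n\ge K$. The concatenation of a suffix of $\phi(g_1)$, the words $\phi(g_2),\dots,\phi(g_{n-1})$, and a prefix of $\phi(g_n)$ then reduces to the empty word. Call these $n$ words {\em blocks}. A free reduction matches each letter with an inverse letter, and the matching has no crossings. No two letters of the same block are matched, as an innermost such pair would be adjacent in a reduced word.

Form the graph ${\cal G}$ on $\{1,\dots,n\}$ in which two blocks are adjacent if they contain matched letters. It has no crossings when its vertices are placed in order on a circle. So it is contained in a triangulation of the $n$-gon. It follows that ${\cal G}$ has at most $2n-3$ edges and is $3$-colorable, and that there are at most $16^n$ possibilities for it.

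The letters of block $i$ that are matched into block $i'$ are consecutive, and their partners are consecutive and occur in reverse order. Hence, if $1<i<n$ and $i$ has degree at most seven, then $g_i$ is copied under $\phi$ from the elements $g_{i'}^{-1}$ with $i'$ adjacent to $i$. Here we complete the list to seven elements using the identity.

Fewer than $n/2$ vertices have degree eight or more. By $3$-colorability there is a set $I\subset\{2,\dots,n-1\}$ of pairwise non-adjacent vertices, all of degree at most seven, with $|I|\ge n/6-1\ge n/7$.

Now choose the type of $\phi$, the graph ${\cal G}$, the set $I$, and the entries $g_i$ with $i\notin I$. By Lemma \ref{copy}, each entry with $i\in I$ is then confined to a set of size at most $\eta e^{k+2r_0}$. The number of loops is therefore at most
$$2^K\cdot16^n\cdot2^n\cdot(C_0e^{k+2r_0})^n\eta^{n/7}\le(\theta e^k)^n.$$
\epf

We also need to shorten very long loops.

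\begin{lemma} \label{shorten}
If $n\ge3$, a loop of length greater than $n$ has a substring which is a loop of length in $(n/6,n]$.
\end{lemma}

\pf Consider a loop of length $m\ge3$, and a vertex $y\in\sigma_1\cap\sigma_m$. Put $m_1=\lfloor m/3\rfloor$ and $m_2=\lceil2m/3\rceil$. The median of $y,x_{m_1},x_{m_2}$ lies on every path joining two of these three vertices. So it lies on segments $\sigma_{i_1},\sigma_{i_2},\sigma_{i_3}$ with $i_1\le m_1<i_2\le m_2<i_3$. The substrings from $i_1$ to $i_2$ and from $i_2$ to $i_3$ are loops. Both are shorter than $m$, and one is longer than $m/6$. Repeat until the length is at most $n$.
\epf

\section{Cutting curves into pieces} \label{pieces}

Choose $\theta<1$ with
\begin{equation} \label{theta}
3C_0e^{2r_0}\theta^{1/6}\le e^{-2},
\end{equation}
and fix $k$, $K$ and $\A$ as in Proposition \ref{loops}. Implied constants may now depend on these choices.

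Let $L$ be large and put $n=\lceil L/k\rceil$. Orient each $\gamma\in\Crv(L)$ and divide it into $n$ equal arcs. As in (\ref{subdivide}), we obtain a sequence $(g_i)_{i\in{\mathbb Z}}$ in $\A$ of period $n$. The product of any $n$ consecutive terms represents $\gamma$, and
\begin{equation} \label{gaps}
g_{a+1}\cdots g_b\in B((b-a)k+2r_0)\qquad\mbox{for } a\le b.
\end{equation}
We fix one such sequence for each $\gamma$. An interval $[a,b]\subset{\mathbb Z}$ is called a loop if the string $(g_a,\dots,g_b)$ is a loop. Its length is $b-a+1$.

\subsection{The pieces determine the strong class}

\begin{definition}
An integer $p$ is a {\em cut} of $\gamma$ if there is no loop $[a,b]$ with $a\le p-K$ and $b>p+K$. If $p<p'$ are consecutive cuts, the string $(g_{p-K+1},\dots,g_{p'+K})$ is a {\em piece} of $\gamma$, of {\em width} $p'-p$.
\end{definition}

The set of cuts has period $n$. We list the pieces of $\gamma$ over one period, with multiplicity.

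\begin{proposition} \label{multiset}
If $\gamma$ and $\gamma'$ have cuts, and their lists of pieces agree up to order, then $\gamma\ssi\gamma'$.
\end{proposition}

\pf By Proposition \ref{reduction}, we must compute $\|\phi(\gamma)\|$ from $\phi$ and the unordered list. Deleting $K$ entries from each end of each piece leaves strings which partition a period. So the list determines the homology class of $\gamma$, and this settles the case where $\phi$ has abelian image. By Lemma \ref{normalize}, we may now assume that $\phi$ is normalized.

Define $x_i$ for all $i\in{\mathbb Z}$ by $x_0=1$ and $x_i=x_{i-1}\phi(g_i)$, and put $\sigma_i=[x_{i-1},x_i]$. If $p$ is a cut, the subtrees
$$\bigcup_{i\le p-K}\sigma_i\qquad\mbox{and}\qquad\bigcup_{i>p+K}\sigma_i$$
are disjoint. All geodesics from the first to the second therefore pass through a common vertex. Consequently, for $a\le p-K$ and $b\ge p+K$,
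$$d(x_a,x_b)-d(x_a,x_{p+K})=d(x_{p-K},x_b)-d(x_{p-K},x_{p+K}).$$
Take $b=p'+K$, where $p'$ is the next cut. The right side becomes
$$|\phi(g_{p-K+1}\cdots g_{p'+K})|-|\phi(g_{p-K+1}\cdots g_{p+K})|,$$
which depends only on $\phi$ and the piece. Fix $a$, and sum over the pieces in $t$ consecutive periods. The left side telescopes, and after division by $t$ it tends to $\|\phi(\gamma)\|$. So $\|\phi(\gamma)\|$ is the sum of the displayed quantities over the list of pieces.
\epf

\subsection{Most pieces are narrow}

Put
$$\beta=\frac1{2\log|\A|}<\frac12,\qquad M=\lfloor\beta\log n\rfloor,\qquad\epsilon=\frac\beta2.$$
A piece is {\em wide} if its width exceeds $M$. Call $\gamma$ {\em exceptional} if it has no cuts, or if its wide pieces have total width greater than $n^{1-\epsilon}$.

Call a string of length $t$ {\em degenerate} if it has pairwise disjoint substrings which are loops, each of length at least $K$, with total length at least $t/6$. The positions of these substrings can be chosen in at most $3^t$ ways. By Proposition \ref{loops} and (\ref{theta}), the number of degenerate strings of length $t$ is at most
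\begin{equation} \label{degenerate}
3^t(C_0e^{k+2r_0})^t\theta^{t/6}\le e^{(k-2)t}.
\end{equation}

\begin{lemma} \label{intervals}
Let $L$ be large and let $\gamma$ be exceptional. Then ${\mathbb Z}/n{\mathbb Z}$ contains disjoint intervals, each of length at least $M$ and carrying a degenerate string, whose total length is at least $n^{1-\epsilon}/2$.
\end{lemma}

\pf A finite family of intervals has a pairwise disjoint subfamily covering at least half of its union. To see this, pass to a minimal subfamily with the same union and take alternate members.

Let $U\subset{\mathbb Z}$ be the union of all loops of length at least $K$. It has period $n$, and contains every integer which is not a cut.

Suppose that $U\ne{\mathbb Z}$. Its maximal intervals have length less than $n$, and each carries a degenerate string by the first paragraph. If consecutive cuts $p<p'$ bound a wide piece, the $p'-p-1\ge M$ integers between them lie in one maximal interval of $U$. So the maximal intervals of length at least $M$, taken modulo $n$, have the required properties.

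Suppose that $U={\mathbb Z}$. We show that some full period is degenerate. If a loop has length greater than $n/6$, then Lemma \ref{shorten} gives a loop of length in $(n/6,n]$, and we take a period containing it. Otherwise, the loops of length at least $K$ contained in $[1,n]$ cover all integers in $(n/6,5n/6]$. A disjoint subfamily of them has total length at least $n/6$.
\epf

\begin{lemma} \label{exceptional}
For large $L$, at most $\exp(L-n^{1-\epsilon}/3)$ curves in $\Crv(L)$ are exceptional.
\end{lemma}

\pf Take intervals as in Lemma \ref{intervals}, with lengths $t_1,\dots,t_q$. The curve $\gamma$ is determined by their starting points and lengths, the strings they carry, and the product in $\Gamma$ of the entries in each of the $q$ gaps between them. By (\ref{gaps}), a gap of length $s\ge0$ has at most $C_3e^{ks}$ possible products, where $C_3=C_0e^{2r_0}$. By (\ref{degenerate}), the number of curves with given starting points and lengths is at most
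$$C_3^q\,e^{kn}\prod_{i=1}^qe^{-2t_i}\ \le\ \exp\Big(kn-\frac{n^{1-\epsilon}}2\Big)\prod_{i=1}^qC_3e^{-t_i}.$$
Sum over $q$, the $\binom nq$ choices of starting points, and all $t_i\ge M$. The result is at most
$$\exp\Big(kn-\frac{n^{1-\epsilon}}2\Big)(1+2C_3e^{-M})^n\ \le\ \exp\Big(L+k-\frac{n^{1-\epsilon}}2+2C_3ne^{-M}\Big).$$
Since $ne^{-M}=O(n^{1-2\epsilon})$, the lemma follows.
\epf

\begin{lemma} \label{fewclasses}
The non-exceptional curves in $\Crv(L)$ lie in at most $\exp(O(n^{1-\epsilon}))$ strong classes.
\end{lemma}

\pf By Proposition \ref{multiset}, it is enough to count unordered lists of pieces. A piece which is not wide has length at most $M+2K$. As $|\A|^M\le\sqrt n$, there are $O(\sqrt n)$ such strings, and each appears in the list at most $n$ times. This part of the list has $\exp(O(\sqrt n\log n))$ possibilities. The wide pieces have total length at most $(1+2K)n^{1-\epsilon}$. Writing them in a row with separators shows that they have $\exp(O(n^{1-\epsilon}))$ possibilities. Finally, $1-\epsilon>1/2$.
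\epf

\noindent
{\bf Proof of Theorem \ref{main}. } Fix $\kappa$ with $1-\epsilon<\kappa<1$. For large $L$, Lemma \ref{fewclasses} places the non-exceptional curves in at most $\exp(L^\kappa/2)$ strong classes.

Remove the exceptional curves from $\Crv(L)$. Also remove every non-exceptional curve whose strong class has fewer than $\exp(L-L^\kappa)$ members in $\Crv(L)$. By Lemma \ref{exceptional}, the number removed is at most
$$\exp(L-n^{1-\epsilon}/3)+\exp(L-L^\kappa/2).$$
Since $1-\epsilon>1/2$ and $|\Crv(L)|\sim e^L/2L$, this is less than $e^{-\sqrt L}|\Crv(L)|$ for large $L$.

The remaining curves satisfy the first statement and the lower bound on class size in the second. By Theorem \ref{pgt}, any $\exp(L-L^\kappa)$ curves in $\Crv(L)$ have at least $\exp(L/4-L^\kappa-O(1))\ge e^{L/5}$ different lengths in $X$. Curves with different lengths in $X$ are not hyperbolically equivalent.
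\epf

\section{Alternatives and further questions} \label{theend}

Strong classes are large because lengths in a tree are computed by adding local contributions. One can recover hyperbolic equivalence by moving the intersection numbers from the target of a map to the fiber of a bundle.

Let $E\to S$ be an oriented torus bundle. Its monodromy along a curve $\gamma$ is a matrix $A\in SL_2({\mathbb Z})$, defined up to conjugacy and inversion. Let $n_E(\gamma)$ be the absolute value of the algebraic intersection number of the graph of $A$ with the diagonal of $T^2\times T^2$. Thus $n_E(\gamma)=|2-{\rm tr}\,A|$. The following is a short consequence of known results.

\begin{proposition}
We have $\gamma\equiv_h\gamma'$ if and only if $n_E(\gamma)=n_E(\gamma')$ for every oriented torus bundle $E\to S$.
\end{proposition}

\pf The variety $V={\rm Hom}(\Gamma,SL_2({\mathbb C}))$ is irreducible \cite{RBC}. Let $\chi,\chi'$ be the trace functions of $\gamma,\gamma'$ on $V$. By \cite{Le}, $\gamma\equiv_h\gamma'$ if and only if $\chi^2=(\chi')^2$. Both functions take the value $2$ at the trivial representation, so this is equivalent to $\chi=\chi'$. One implication follows.

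For the other, let $Z\subset V$ be the Zariski closure of ${\rm Hom}(\Gamma,SL_2({\mathbb Z}))$. It is invariant under conjugation and under ${\rm Aut}(\Gamma)$. It contains every representation which factors through a fixed epimorphism $\Gamma\to F$, and hence one with dense image in $SU(2)$. Previte and Xia \cite{PX} proved that the mapping class group orbit of such a representation is dense in the space of conjugacy classes of $SU(2)$ representations. So $Z$ contains ${\rm Hom}(\Gamma,SU(2))$. Near an irreducible representation this set is a totally real submanifold of $V$ of maximal dimension, so it is Zariski dense. Thus $Z=V$.

Every homomorphism to $SL_2({\mathbb Z})$ is the monodromy of a bundle. The hypothesis therefore gives $(\chi-\chi')(\chi+\chi'-4)=0$ on $V$. If $\chi+\chi'=4$ identically, then $\chi=\chi'=2$ on the $SU(2)$ representations, and so on $V$. In either case $\chi=\chi'$.
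\epf

This restates the trace condition topologically, but it does not tell us how to draw the curves in a hyperbolic class. In that sense Problem \ref{basmajian} remains open. Theorem \ref{main} determines the exponential growth rate of a typical strong class, and suggests two further questions.

\begin{question}
What is the infimum of the exponents $\kappa$ for which Theorem \ref{main} holds?
\end{question}

\begin{question}
Is there a polynomial in $L$ which bounds the number of curves of $\Crv(L)$ in every hyperbolic class?
\end{question}

\begin{thebibliography}{KLSS}

\bibitem[Ban]{Ban} A. Bankovic, {\em Horowitz--Randol pairs of curves in $q$-differential metrics}, Algebr. Geom. Topol. 14 (2014), 3107--3139.

\bibitem[Bau]{Bau} G. Baumslag, {\em On generalised free products}, Math. Z. 78 (1962), 423--438.

\bibitem[Bro]{Bro} R. Brooks, {\em The bottom of the spectrum of a Riemannian covering}, J. Reine Angew. Math. 357 (1985), 101--114.

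\bibitem[Bus]{Bus} P. Buser, {\em Geometry and spectra of compact Riemann surfaces}, Birkh\"auser, 1992.

\bibitem[CDE]{CDE} L. Ciobanu, V. Diekert and M. Elder, {\em Solution sets for equations over free groups are EDT0L languages}, Internat. J. Algebra Comput. 26 (2016), 843--886.

\bibitem[CM]{CM} M. Culler and J. Morgan, {\em Group actions on ${\mathbb R}$-trees}, Proc. London Math. Soc. 55 (1987), 571--604.

\bibitem[FW]{FW} N. Fine and H. Wilf, {\em Uniqueness theorems for periodic functions}, Proc. Amer. Math. Soc. 16 (1965), 109--114.

\bibitem[GK]{GK} N. Gupta and I. Kapovich, {\em The primitivity index function for a free group, and untangling closed curves on hyperbolic surfaces}, Math. Proc. Cambridge Philos. Soc. 166 (2019), 83--121.

\bibitem[Haa]{Haa} U. Haagerup, {\em An example of a non nuclear $C^*$-algebra, which has the metric approximation property}, Invent. Math. 50 (1979), 279--293.

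\bibitem[Hel]{Hel} S. Helgason, {\em Groups and geometric analysis}, Academic Press, 1984.

\bibitem[Ho]{Ho} R. Horowitz, {\em Characters of free groups represented in the two-dimensional special linear group}, Comm. Pure Appl. Math. 25 (1972), 635--649.

\bibitem[KLSS]{KLSS} I. Kapovich, G. Levitt, P. Schupp and V. Shpilrain, {\em Translation equivalence in free groups}, Trans. Amer. Math. Soc. 359 (2007), 1527--1546.

\bibitem[Kes]{Kes} H. Kesten, {\em Symmetric random walks on groups}, Trans. Amer. Math. Soc. 92 (1959), 336--354.

\bibitem[Lee]{Lee} D. Lee, {\em An algorithm that decides translation equivalence in a free group of rank two}, J. Group Theory 10 (2007), 561--569.

\bibitem[Le]{Le} C. J. Leininger, {\em Equivalent curves in surfaces}, Geom. Dedicata 102 (2003), 151--177.

\bibitem[Ol]{Ol} Y. Ollivier, {\em A January 2005 invitation to random groups}, Ensaios Matem\'aticos 10, 2005.

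\bibitem[PX]{PX} J. Previte and E. Xia, {\em Topological dynamics on moduli spaces II}, Trans. Amer. Math. Soc. 354 (2002), 2475--2494.

\bibitem[Ran]{Ran} B. Randol, {\em The length spectrum of a Riemann surface is always of unbounded multiplicity}, Proc. Amer. Math. Soc. 78 (1980), 455--456.

\bibitem[RBC]{RBC} A. Rapinchuk, V. Benyash-Krivetz and V. Chernousov, {\em Representation varieties of the fundamental groups of compact orientable surfaces}, Israel J. Math. 93 (1996), 29--71.

\bibitem[Sch]{Sch} M. P. Sch\"utzenberger, {\em On the definition of a family of automata}, Information and Control 4 (1961), 245--270.

\bibitem[Sun]{Sun} T. Sunada, {\em Unitary representations of fundamental groups and the spectrum of twisted Laplacians}, Topology 28 (1989), 125--132.

\end{thebibliography}

\end{document}
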